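\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A characterization of inclusions between\\ quantified provability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\IS}{\mathbf{I\Sigma_1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
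\newcommand{\QPL}{\mathsf{QPL}}
\newcommand{\Th}{\mathsf{Th}}

\begin{document}

\maketitle

\begin{abstract}
We determine exactly when the quantified provability logic of one recursively enumerable extension of $\IS$ is included in that of another, with no restriction on arithmetical interpretations and no soundness assumption.
As an application, we show that every consistent recursively enumerable extension of $\PA$ has infinitely many pairwise incomparable extensions with the same quantified provability logic.
This answers a question of Kurahashi in the negative.
\end{abstract}

\section{Introduction}

Propositional provability logic says very little about the theory whose provability it describes.
By Solovay's theorem \cite{Sol76}, all $\Sigma_1$-sound recursively enumerable (r.e.) extensions of Peano Arithmetic $\PA$ share the same logic $\GL$.
Quantifiers change the picture.
Given an r.e.~theory $T$ and a $\Sigma_1$ formula $\tau(v)$ defining its axioms, let $\QPL_\tau(T)$ be the set of quantified modal sentences all of whose arithmetical instances are theorems of $T$, where $\Box$ is read as the provability predicate $\PR_\tau(x)$.
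Building on work of Artemov \cite{Art85}, Vardanyan \cite{Var86} showed that this set is $\Pi^0_2$-complete for $\PA$.
Montagna \cite{Mon84} found that it depends on $T$, and Artemov \cite{Art86} found that it depends even on $\tau(v)$.
See Kurahashi \cite{Kur13B} for fragments of $\PA$, and Kogure and Kurahashi \cite{KK26} for a recent account of the subject.

These results raise the question of when the inclusion
\begin{equation}\label{incl}
	\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)
\end{equation}
holds.
Visser and de Jonge \cite{VD06} showed that the theorems of $T + \Con_\tau$ can be read off from $\QPL_\tau(T)$, which yields one necessary condition.
Kurahashi \cite{Kur22} obtained several others.
He also solved the corresponding problem for the logics $\QPL^{\Sigma_1}_\tau(T)$, in which predicate symbols are interpreted by $\Sigma_1$ formulas only: $\QPL^{\Sigma_1}_{\tau_0}(T_0) \subseteq \QPL^{\Sigma_1}_{\tau_1}(T_1)$ holds exactly when $T_1$ extends $T_0$ and proves, formula by formula, that the two provability predicates agree.
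This condition implies (\ref{incl}), and he asked whether the converse is true \cite[Problem 4.8]{Kur22}.\footnote{Statements of \cite{Kur22} are numbered as in its arXiv version.}

In this paper we characterize (\ref{incl}) itself, for arbitrary r.e.~extensions of $\IS$ and arbitrary $\Sigma_1$ definitions (Theorem \ref{MT}).
The answer is easiest to state when both theories extend $\PA$.
Write $\Box_i \varphi(\vec{x})$ for $\PR_{\tau_i}(\gdl{\varphi(\vec{\dot{x}})})$ and $\Con_i$ for $\Con_{\tau_i}$.
Then (\ref{incl}) holds if and only if
\begin{enumerate}
	\item[(P1)] every theorem of $T_0 + \Con_0$ is a theorem of $T_1 + \Con_1$;
	\item[(P2)] $T_1 \vdash \Box_0(\Con_0 \to \varphi(\vec{x})) \leftrightarrow \Box_1(\Con_1 \to \varphi(\vec{x}))$ for all formulas $\varphi$;
	\item[(P3)] every $\Sigma_1$ sentence provable in $T_0 + \neg \Con_0$ is provable in $T_1 + \neg \Con_1$;
	\item[(P4)] $T_1 \vdash \Box_0(\neg \Con_0 \to \sigma(\vec{x})) \to \Box_1(\neg \Con_1 \to \sigma(\vec{x}))$ for all $\Sigma_1$ formulas $\sigma$; and
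	\item[(P5)] $T_1 \vdash \Box_1 \pi(\vec{x}) \to \Box_0 \pi(\vec{x})$ for all $\Pi_1$ formulas $\pi$.
\end{enumerate}
The necessity of (P1), (P2) and (P5) is known from \cite{VD06, Kur22}.
Our main task is to prove sufficiency.
We also show that none of the five conditions follows from the other four.
For theories that need not contain $\PA$, the $\Sigma_1$ and $\Pi_1$ formulas have to be relativized to definable cuts.
This cannot be avoided: some of the necessary conditions stated in \cite{Kur22} for all extensions of $\IS$ fail in that generality (Remark \ref{Correction}).

Informally, $\QPL_\tau(T)$ records all of $T + \Con_\tau$, but it sees $T + \neg \Con_\tau$ only up to a form of faithful interpretability.
We use this to prove that every consistent r.e.~extension $T$ of $\PA$ has infinitely many pairwise incomparable finite extensions with the same logic as $T$, and also a finite extension with a strictly larger logic (Theorem \ref{Same}).
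In particular, the answer to Kurahashi's question is negative, even for true finite extensions of $\PA$.
In contrast, for extensions of $\PA$ the answer becomes positive when $\Sigma_1$ is replaced by $\Sigma_n$ for any $n \geq 2$ (Theorem \ref{Sn}).

Our proof of sufficiency is modeled on the work of Lindstr\"om \cite{Lin84} and Visser \cite{Vis05} on faithful interpretability, and it uses Feferman's \cite{Fef60} idea of passing to a consistent initial part of a theory.
We need a single interpretation whose faithfulness is verifiable, with parameters, in a theory having only $\Sigma_1$ induction, so we give the construction in full.

\section{Preliminaries}

All theories are formulated in the language $\mathcal{L}_A = \{0, S, +, \times, <, =\}$.
The letters $T$, $T_0$, $T_1$ stand for r.e.~extensions of $\IS$, and $\tau$, $\tau_0$, $\tau_1$ stand for \textit{$\Sigma_1$ definitions} of them, that is, $\Sigma_1$ formulas defining their axioms in the standard model $\N$.
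We write $\Th(T)$ for the set of sentences provable in $T$.
A formula is said to be provable if its universal closure is.
For background on $\IS$, including its finite axiomatizability and the partial truth definitions $\True_{\Sigma_n}$ and $\True_{\Pi_n}$, see H\'ajek and Pudl\'ak \cite{HP}.
Cantor's pairing function is denoted by $\langle x, y \rangle$.

Let $\PR_\tau(x)$ be the usual provability predicate built from $\tau$, and let $\Con_\tau$ be $\neg \PR_\tau(\gdl{0 = \overline{1}})$.
Over $\IS$ we may write $\PR_\tau(x)$ as $\exists w\, W(w, x)$ with $W$ in $\Delta_0$, and we let $\PR_\tau^q(x)$ be $\exists w \leq q\, W(w, x)$.
The theory $T + \varphi$ is given the definition $\tau + \varphi$, namely $\tau(v) \lor v = \gdl{\varphi}$.
We use the following abbreviations:
\begin{align*}
	& T^+ := T + \Con_\tau, \qquad T^- := T + \neg \Con_\tau, \qquad \Box_\tau \varphi(\vec{x}) :\equiv \PR_\tau(\gdl{\varphi(\vec{\dot{x}})}), \\
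	& \Box_\tau^+ \varphi :\equiv \Box_\tau(\Con_\tau \to \varphi), \qquad \Box_\tau^- \varphi :\equiv \Box_\tau(\neg \Con_\tau \to \varphi).
\end{align*}
The dots indicate substitution of numerals, so $\Box_\tau \varphi$ has the free variables of $\varphi$.
A subscript $\tau_i$ is shortened to $i$.
By the formalized deduction theorem, $\Box_\tau^+$ and $\Box_\tau^-$ are equivalent to the provability predicates of $T^+$ and $T^-$.
Also $\IS \vdash \Box_\tau \varphi \leftrightarrow \Box_\tau^+ \varphi \land \Box_\tau^- \varphi$.
We use the next fact without mention.

\begin{fact}[See \cite{Boo93, HP}]\leavevmode
\begin{enumerate}
	\item If $T \vdash \varphi$, then $\IS \vdash \Box_\tau \varphi$;
	\item $\IS \vdash \Box_\tau(\varphi \to \psi) \to (\Box_\tau \varphi \to \Box_\tau \psi)$;
	\item $\IS \vdash \sigma \to \Box_\tau \sigma$ for every $\Sigma_1$ formula $\sigma$;
	\item $\IS \vdash (\forall x < y\, \Box_\tau \varphi) \to \Box_\tau \forall x < y\, \varphi$. \qed
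\end{enumerate}
\end{fact}

As in \cite{Kur22}, modal formulas are built from predicate symbols and variables, with no logical symbol for equality.
We take $\bot$, $\to$, $\forall$ and $\Box$ as primitive.

\begin{defn}
An \textit{arithmetical interpretation} $f$ assigns to each atomic formula $P(\vec{x})$ an $\mathcal{L}_A$-formula with the same free variables, compatibly with substitution of variables.
It is $\Sigma_n$ if all its values are $\Sigma_n$.
Its extension $f_\tau$ sends $\bot$ to $0 = \overline{1}$, commutes with $\to$ and $\forall$, and sends $\Box A$ to $\Box_\tau f_\tau(A)$.
If $A$ is box-free, we just write $f(A)$.

$\QPL_\tau(T)$ is the set of modal sentences $A$ such that $T \vdash f_\tau(A)$ for all $f$.
The set $\QPL_\tau^{\Sigma_n}(T)$ is defined likewise, with $f$ ranging over $\Sigma_n$ interpretations.
\end{defn}

\begin{defn}
A \textit{cut} is a formula $I(x)$, with no other free variables, such that $\IS$ proves that $I$ contains $0$, is closed under successor and is downward closed.
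We write $\Sigma_1$ formulas in the form $\sigma(\vec{x}) \equiv \exists w\, \delta(w, \vec{x})$ with $\delta$ in $\Delta_0$, and put
\[
	\sigma^I(\vec{x}) :\equiv \exists w\, (I(w) \land \delta(w, \vec{x})).
\]
\end{defn}

Let $2_0(x) = x$ and $2_{k+1}(x) = 2^{2_k(x)}$.
The second clause below is Solovay's method of shortening cuts.

\begin{fact}[See \cite{Pud85, HP}]\label{Cuts}
Let $I$ be a cut.
\begin{enumerate}
	\item $\IS \vdash \forall x\, \Box_\tau I(x)$;
	\item For each $k$, there is a cut $I'$ such that $\IS$ proves that $I'$ is closed under $+$ and $\times$ and that $I'(x) \to I(2_k(x))$. \qed
\end{enumerate}
\end{fact}

To speak about arithmetic in the modal language, take predicate symbols $P_Z$, $P_S$, $P_A$, $P_M$, $P_L$, $P_E$ for the graphs of $0$, $S$, $+$, $\times$ and for $<$, $=$.
Let $\varphi^\circ$ be the relational translation of an $\mathcal{L}_A$-formula $\varphi$ into these symbols; it commutes with connectives and quantifiers.
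Fix a $\Sigma_1$ interpretation $\nu$ giving the six symbols their intended meanings, so that $\nu(\varphi^\circ)$ is equivalent to $\varphi$.
Let $\D$ be the conjunction, over the six symbols $P$, of
\[
	\forall \vec{x}\, (P(\vec{x}) \to \Box P(\vec{x})) \land \forall \vec{x}\, (\neg P(\vec{x}) \to \Box \neg P(\vec{x})).
\]
Let $R_f(x, y)$ say that there is a sequence $u_0, \ldots, u_x$ with $f(P_Z(u_0))$, with $f(P_S(u_z, u_{z+1}))$ for all $z < x$, and with $u_x = y$.
For tuples, $R_f(\vec{x}, \vec{y})$ is understood componentwise.

The following is Artemov's Lemma \cite[Chapter 17]{Boo93}.
Its version for $\IS$ is due to de Jonge; see \cite{Kur13A} and \cite[Facts 2.8 and 2.10]{Kur22}.

\begin{fact}[Artemov's Lemma]\label{AL}
There is a box-free sentence $\Ax$ with $\IS \vdash \nu(\Ax)$ such that for all $f$ and $\varphi(\vec{x})$, the theory $\IS + \Con_\tau + f_\tau(\D \land \Ax)$ proves
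\[
	\forall y \exists x\, R_f(x, y) \quad \text{and} \quad R_f(\vec{x}, \vec{y}) \to \bigl(\varphi(\vec{x}) \leftrightarrow f(\varphi^\circ(\vec{y}))\bigr).
\]
\qed
\end{fact}

Adding conjuncts, we assume that $\Ax$ says that $P_E$ is a congruence and that the quotient is an $\mathcal{L}_A$-structure satisfying $\IS$.
The theory in Fact \ref{AL} then also proves $\forall x \exists y\, R_f(x, y)$.
Indeed, it proves $f(P) \leftrightarrow \Box_\tau f(P)$ for each of the six symbols, so $R_f$ is equivalent to a $\Sigma_1$ formula and $\Sigma_1$ induction applies.
Put
\[
	\HH :\equiv \Diamond \top \land \D \land \Ax \land \Box(\D \land \Ax).
\]
By $\Sigma_1$-completeness, $\IS + \Con_\tau \vdash \nu_\tau(\HH)$.

Without $\Con_\tau$ and $\D$, induction for $R_f$ may be unavailable.
We then use Pudl\'ak's theorem that two interpretations of arithmetic in a sequential theory have definably isomorphic cuts, in the following form.

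\begin{fact}[Pudl\'ak \cite{Pud85}]\label{PL}
For each $f$ there is a formula $F(x, y)$ such that $\IS + f(\Ax)$ proves the following: the domain of $F$ is an initial segment containing $0$ and closed under $S$, $+$ and $\times$; $F$ respects $f(P_E)$ in its second argument; and, modulo $f(P_E)$, it is an isomorphism of its domain onto an initial segment of the $\mathcal{L}_A$-structure defined by $f$. \qed
\end{fact}

\section{Characterizing inclusions between quantified provability logics}

This section is devoted to the proof of our main theorem.

\begin{thm}\label{MT}
The following are equivalent:
\begin{enumerate}
	\item $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)$.
	\item $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}^{\Sigma_1}(T_1)$.
	\item The following four conditions hold.
	\begin{enumerate}
		\item[\textup{(C1)}] $\Th(T_0^+) \subseteq \Th(T_1^+)$.
		\item[\textup{(C2)}] For every formula $\varphi(\vec{x})$, $T_1^+ \vdash \Box_0^+ \varphi(\vec{x}) \leftrightarrow \Box_1^+ \varphi(\vec{x})$.
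		\item[\textup{(C3)}] For every $\Sigma_1$ sentence $\sigma$, if $T_0^- \vdash \sigma^I$ for all cuts $I$, then $T_1^- \vdash \sigma^J$ for all cuts $J$.
		\item[\textup{(C4)}] For every $\Sigma_1$ formula $\sigma(\vec{x})$ and cut $J$, there is a cut $I$ such that $T_1^+$ proves
		\[
			\Box_0^- \sigma^I(\vec{x}) \to \Box_1^- \sigma^J(\vec{x}) \quad \text{and} \quad \Box_1^- \neg \sigma^J(\vec{x}) \to \Box_0^- \neg \sigma^I(\vec{x}).
		\]
	\end{enumerate}
\end{enumerate}
\end{thm}

The implication $(1 \Rightarrow 2)$ is trivial.
We prove $(2 \Rightarrow 3)$ in Subsection \ref{Nec}, and $(3 \Rightarrow 1)$ in Subsections \ref{Approx} and \ref{Suf}.

\subsection{Necessity of the conditions}\label{Nec}

We begin with three lemmas.
The first removes the use of $\PA$ from \cite[Lemma 3.6]{Kur22}, to the extent that we need.

\begin{lem}\label{Persist}
Suppose that $\IS + f(\Ax)$ proves $f(P_Z(y)) \to G(0, y)$ and $G(x, y) \land f(P_S(y, y')) \to G(x+1, y')$.
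Then
\[
	\IS + f_\tau(\HH) \vdash R_f(x, y) \to \Box_\tau G(x, y).
\]
In particular, this holds when $G$ is $R_f$ or the formula $F$ of Fact \ref{PL}.
\end{lem}
\begin{proof}
Argue in $\IS + f_\tau(\HH)$, and fix a sequence $u$ witnessing $R_f(x, y)$.
We prove $\exists v\, (v = u_z \land \Box_\tau G(z, v))$ by induction on $z \leq x$.
This formula is $\Sigma_1$, whatever the complexity of $f$ and $G$.
By $f_\tau(\D)$, each of the true statements $f(P_Z(u_0))$ and $f(P_S(u_z, u_{z+1}))$ is provable.
Since $f(\Ax)$ is provable too, the two assumptions on $G$ give the base and the step.
\end{proof}

\begin{lem}\label{Transfer}
For every interpretation $f$ and cut $J$, there is a cut $I$ such that:
\begin{enumerate}
	\item $\IS + f(\Ax) \vdash \sigma^I \to f((\sigma^J)^\circ)$ for every $\Sigma_1$ sentence $\sigma$;
	\item $\IS + f_\tau(\HH) \vdash R_f(\vec{x}, \vec{y}) \to \Box_\tau \bigl(\sigma^I(\vec{x}) \to f((\sigma^J)^\circ(\vec{y}))\bigr)$ for every $\Sigma_1$ formula $\sigma(\vec{x})$.
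\end{enumerate}
\end{lem}
\begin{proof}
Take $F$ from Fact \ref{PL}, and let $I(w)$ be $f(\Ax) \to \exists z\, (F(w, z) \land f(J^\circ(z)))$.
Under $f(\Ax)$, the structure defined by $f$ satisfies $\IS$, so $J$ defines a cut in it.
Hence $I$ is a cut.
Since $\Delta_0$ formulas are absolute for initial segments closed under the operations,
\[
	\IS + f(\Ax) \vdash F(\vec{x}, \vec{y}) \land \sigma^I(\vec{x}) \to f((\sigma^J)^\circ(\vec{y})).
\]
Clause 1 is a special case, and Clause 2 follows by Lemma \ref{Persist}.
\end{proof}

The cut in Lemma \ref{Transfer} depends on $f$, so it cannot be mentioned in a modal sentence chosen in advance.
We get around this by a well-known Rosser-style construction (cf.~Lindstr\"om \cite{Lin03}).

\begin{lem}\label{Bounded}
Let $X$ be a nonempty r.e.~set of $\Sigma_2$ sentences such that $T + X$ is consistent.
Then there is a sentence $\psi$ such that $T + \psi$ is consistent and $\IS + \psi$ proves every member of $X$.
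\end{lem}
\begin{proof}
Let $(\xi_n)$ be a primitive recursive enumeration of $X$, and take $\psi$ with
\[
	\IS \vdash \psi \leftrightarrow \forall n\, \bigl(\neg \PR_\tau^n(\gdl{\neg \psi}) \to \True_{\Sigma_2}(\xi_n)\bigr).
\]
If $T \vdash \neg \psi$, then $\PR_\tau^n(\gdl{\neg \psi})$ is true for some $n$.
Then $\IS + \{\xi_j \mid j < n\} \vdash \psi$, contrary to the consistency of $T + X$.
So $T + \psi$ is consistent.
Consequently, for each $n$, $\IS$ refutes $\PR_\tau^{\overline{n}}(\gdl{\neg \psi})$, and so $\IS + \psi \vdash \xi_n$.
\end{proof}

\begin{proof}[Proof of $(2 \Rightarrow 3)$ of Theorem \ref{MT}]
By Clause 2, $T_1 \vdash \nu_1(A)$ for every $A \in \QPL_{\tau_0}(T_0)$.
The arguments for (C1) and (C2) follow \cite{VD06} and \cite{Kur22}, respectively.

(C1): If $T_0^+ \vdash \varphi$, then $\HH \to \varphi^\circ$ is in $\QPL_{\tau_0}(T_0)$ by Fact \ref{AL}.
Applying $\nu_1$, we get $T_1^+ \vdash \varphi$.

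(C2): Let $f$ be any interpretation and argue in $\IS + f_0(\HH)$.
Given $\vec{y}$, choose $\vec{x}$ with $R_f(\vec{x}, \vec{y})$.
By Fact \ref{AL}, $f((\Box_0^+ \varphi)^\circ(\vec{y}))$ is equivalent to $\Box_0^+ \varphi(\vec{x})$.
By Lemma \ref{Persist} we have $\Box_0 R_f(\vec{x}, \vec{y})$, so Fact \ref{AL}, applied inside the box, shows that $\Box_0^+ \varphi(\vec{x})$ is equivalent to $\Box_0^+ f(\varphi^\circ(\vec{y}))$.
Therefore $\QPL_{\tau_0}(T_0)$ contains
\[
	\HH \to \forall \vec{y}\, \bigl((\Box_0^+ \varphi)^\circ(\vec{y}) \leftrightarrow \Box(\Diamond \top \to \varphi^\circ(\vec{y}))\bigr).
\]
Applying $\nu_1$ gives (C2).

(C3): Suppose $T_0^- \vdash \sigma^I$ for all cuts $I$, and let $J$ be a cut.
By Lemma \ref{Transfer}.1, $\Box \bot \land \Ax \to (\sigma^J)^\circ$ is in $\QPL_{\tau_0}(T_0)$.
Applying $\nu_1$, we get $T_1^- \vdash \sigma^J$.

(C4): Fix $\sigma$ and $J$.
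For each cut $I$, let $\alpha_I$ be the universal closure of the conjunction of the two implications in (C4).
As $I$ occurs only under boxes, $\alpha_I$ can be put effectively in $\Pi_2$ form.
If $I$ is provably contained in $I'$, then $\IS \vdash \alpha_{I'} \to \alpha_I$.

Assume that $T_1^+$ proves no $\alpha_I$.
Cuts are closed under finite intersections, so by compactness $T_1^+ + \{\neg \alpha_I \mid I \text{ is a cut}\}$ is consistent.
The set of cuts is r.e.
Hence Lemma \ref{Bounded} gives a sentence $\psi$ consistent with $T_1^+$ such that $\IS + \psi \vdash \neg \alpha_I$ for all cuts $I$.
Let $A$ be the modal sentence
\[
	\HH \land \psi^\circ \land \bigwedge_{\varphi \in \{\sigma^J, \neg \sigma^J\}} \forall \vec{y}\, \bigl((\Box_1^- \varphi)^\circ(\vec{y}) \leftrightarrow \Box(\Box \bot \to \varphi^\circ(\vec{y}))\bigr).
\]
Since $T_1^+ + \psi \vdash \nu_1(A)$, we have $\neg A \notin \QPL_{\tau_0}(T_0)$.
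So there are an interpretation $f$ and a model $M$ of $T_0 + f_0(A)$.
By Fact \ref{AL}, $M \models \psi$.

Let $I$ be the cut given by Lemma \ref{Transfer} for $f$ and $J$.
For $\vec{a} \in M$, choose $\vec{b}$ with $M \models R_f(\vec{a}, \vec{b})$.
By Fact \ref{AL} and the last conjunct of $A$, the model $M$ satisfies
\begin{align*}
	\Box_1^- \sigma^J(\vec{a}) & \leftrightarrow \Box_0^- f((\sigma^J)^\circ(\vec{b})), \\
	\Box_1^- \neg \sigma^J(\vec{a}) & \leftrightarrow \Box_0^- \neg f((\sigma^J)^\circ(\vec{b})).
\end{align*}
By Lemma \ref{Transfer}.2, it also satisfies $\Box_0 \bigl(\sigma^I(\vec{a}) \to f((\sigma^J)^\circ(\vec{b}))\bigr)$.
Thus $M \models \alpha_I$, which contradicts $M \models \psi$.
\end{proof}

\subsection{Finite approximations of models}\label{Approx}

We now prepare the tools for the converse.
Call a formula \textit{elementary} if it is $\Delta_0(\exp)$.
The notation $\sigma^I$ makes sense for $\sigma \equiv \exists w\, \delta$ with $\delta$ elementary.

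\begin{lem}\label{Elem}
Each of \textup{(C3)} and \textup{(C4)} implies its own version for formulas $\sigma \equiv \exists w\, \delta(w, \vec{x})$ with $\delta$ elementary.
\end{lem}
\begin{proof}
There are a $\Delta_0$ formula $\delta'$ and a number $k$ such that, in $\IS$, $\delta(w, \vec{x})$ is equivalent both to $\exists u\, \delta'(u, w, \vec{x})$ and to $\exists u \leq 2_k(w + \sum \vec{x})\, \delta'(u, w, \vec{x})$.
Let $\rho$ be the $\Sigma_1$ formula $\exists v\, \exists u, w \leq v\, \delta'$.
For any cut $I$, with $I'$ as in Fact \ref{Cuts}.2, $\IS$ proves
\[
	\rho^I(\vec{x}) \to \sigma^I(\vec{x}) \quad \text{and} \quad \bigwedge_j I'(x_j) \land \sigma^{I'}(\vec{x}) \to \rho^I(\vec{x}).
\]
So, for sentences, a theory proves $\sigma$ on all cuts if and only if it proves $\rho$ on all cuts.
Moreover, if $I$ is as in (C4) for $\rho$ and $J$, then $I'$ is as in (C4) for $\sigma$ and $J$, by Fact \ref{Cuts}.1.
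\end{proof}

For the rest of this section, fix a modal sentence $A$ and an interpretation $f$.
For a modal formula $B$, let $B^\flat$ be the box-free formula obtained by replacing each outermost subformula $\Box C$ with $\top$.
For every interpretation $g$,
\begin{equation}\label{flat}
	\IS + \neg \Con_\tau \vdash g_\tau(B) \leftrightarrow g(B^\flat).
\end{equation}
Let $\Phi$ be a finite set of box-free formulas in the predicate symbols of $A$, closed under subformulas, which contains $B^\flat$ for every subformula $B$ of $A$ and contains an atom $P(\vec{x})$ with distinct variables for every symbol $P$ of $A$.

Introduce constants $c_0, c_1, \ldots$.
A \textit{$\Phi$-sentence} is an expression $B(c_{\vec{a}}) = B(c_{a_1}, \ldots, c_{a_n})$ obtained by substituting constants for the free variables of some $B \in \Phi$.
It is determined by its shape, of which there are finitely many, and by the list of indices of its constants in order of occurrence.
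We code these data by iterated pairing, and identify $\Phi$-sentences with their codes.
Thus a code is at least as large as each index occurring in it, and is bounded by a fixed polynomial in these indices.

The constant $c_{2x}$ will name $x$, and $c_{2e+1}$ will be a Henkin witness for $e$.
A $\Phi$-sentence is \textit{ground} if all its constants have even indices.
As $\Phi$ is finite, a finite disjunction gives a formula $\Tr(e)$ such that for each $B \in \Phi$,
\begin{equation}\label{truth}
	\IS \vdash \Tr(B(c_{2\vec{x}})) \leftrightarrow f(B(\vec{x})).
\end{equation}

\begin{defn}
A binary string $t$ of length $\ell$ is \textit{coherent} if it meets each of the following requirements whenever the $\Phi$-sentences mentioned in it are less than $\ell$:
\begin{enumerate}
	\item $t(\bot) = 0$;
	\item $t(B \to C) = 1$ if and only if $t(B) = 0$ or $t(C) = 1$;
	\item $t(\forall v B(v)) \leq t(B(c_a))$, for $a < \ell$;
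	\item $t(\forall v B(v)) = t(B(c_{2e+1}))$, where $e$ is the code of $\forall v B(v)$.
\end{enumerate}
\end{defn}

Coherence is an elementary property, and it is inherited by initial segments.

\begin{lem}\label{Sound}
There is a cut $J$ such that $\IS$ proves: for every $\ell \in J$, there is a coherent string $t$ of length $\ell$ such that $t(e) = 1 \leftrightarrow \Tr(e)$ for all ground $e < \ell$.
\end{lem}
\begin{proof}
Let $J(\ell)$ say that there are a sequence $u$ and a binary string $t$, both of length $\ell$, such that:
\begin{itemize}
	\item $u_{2x} = x$ whenever $2x < \ell$;
	\item if $e$ is $\forall v B(v, c_{\vec{a}})$ and $2e + 1 < \ell$, then $f(B)(u_{2e+1}, u_{\vec{a}}) \to \forall v\, f(B)(v, u_{\vec{a}})$;
	\item if $e < \ell$ is $B(c_{\vec{a}})$, then $t(e) = 1$ if and only if $f(B)(u_{\vec{a}})$.
\end{itemize}
This is a single formula because $\Phi$ is finite.
Clearly $J$ contains $0$ and is downward closed.
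Given $u$ and $t$ of length $\ell$, we first choose $u_\ell$.
If $\ell = 2x$, take $x$.
If $\ell = 2e+1$ and $e$ is $\forall v B(v, c_{\vec{a}})$, then $u_{\vec{a}}$ is already defined, and we take a counterexample to $\forall v\, f(B)(v, u_{\vec{a}})$ if there is one.
In all other cases take $0$.
Then choose $t(\ell)$ according to the third item.
No induction is used, so $J$ is a cut.
The three items imply that $t$ is as required.
\end{proof}

Fix this cut $J$.
Write the $\Sigma_1$ condition ``$e$ is ground and $\Box_1^- \Tr(e)$'' as $\exists q\, \delta(q, e)$ with $\delta$ in $\Delta_0$, and put
\[
	X_s := \{e < s \mid \exists q < s\, \delta(q, e)\}.
\]
Let $\Tree(s, d)$ be the tree of all coherent strings $t$ such that, for every $e$ less than the length of $t$,
\[
	e \in X_s \to t(e) = 1 \quad \text{and} \quad d = e + 1 \to t(e) = 0.
\]
The value $d = 0$ imposes no requirement.
For the rest of this section, let
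\[
	\sigma(s, d) :\equiv \exists \ell\, (\Tree(s, d) \text{ has no string of length } \ell).
\]
The matrix of $\sigma$ is elementary, and $\neg \sigma^I(s, d)$ says that $\Tree(s, d)$ has strings of all lengths in $I$.
The trees decrease as $s$ grows.
Also $\IS \vdash \neg \sigma(0, 0)$: we have $X_0 = \emptyset$, and coherent strings of any length are obtained by evaluating $\Phi$-sentences in a fixed one-element structure.

\begin{lem}\label{Side1}
$\IS$ proves the following, for all $s$ and all ground $e$:
\begin{enumerate}
	\item $\sigma^J(0, e+1) \to \Tr(e)$;
	\item $\Box_1^- \neg \sigma^J(s, 0)$;
	\item $\Box_1^- \sigma^J(s, e+1) \to \Box_1^- \Tr(e)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\zeta(s)$ be $\forall e' \in X_s\, \Tr(e')$.
By Lemma \ref{Sound}, $\IS$ proves, for ground $e$,
\[
	\zeta(s) \to \neg \sigma^J(s, 0) \quad \text{and} \quad \zeta(s) \land \neg \Tr(e) \to \neg \sigma^J(s, e+1).
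\]
Clause 1 follows at once.
For Clauses 2 and 3, it suffices to prove $\Box_1^- \zeta(s)$ in $\IS$.
For each $e' < s$, either $e' \notin X_s$, and this is provable, or $\Box_1^- \Tr(e')$ holds.
So $\forall e' < s\, \Box_1^-(e' \in X_s \to \Tr(e'))$, whence $\Box_1^- \zeta(s)$.
\end{proof}

Next we pass from trees to structures.
In $\IS$, define the \textit{main branch} of $\Tree(s, d)$ as follows.
If $\sigma(s, d)$ holds, it is the lexicographically least among the longest strings of the tree.
Otherwise, call a string \textit{extendible} if it has extensions in the tree of all greater lengths.
By $\Sigma_1$ collection there is an extendible string of each length, and by the $\Pi_1$ least number principle there is a lexicographically least one.
These least strings extend one another, because an extendible string has an extendible immediate successor.
The main branch is then their union.

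In either case, if the tree has a string of length $\ell$, then the main branch has an initial segment of length $\ell$, and this segment lies in the tree.
Let $\beta(s, d, e)$ be the $\Sigma_2$ formula saying that the main branch is defined at $e$ and has value $1$ there.

\begin{lem}\label{Model}
Let $M \models \IS$ and $s, d \in M$.
Let $L$ be a nonempty initial segment of $M$, closed under $S$, $+$ and $\times$, such that $\Tree(s, d)$ has strings of all lengths in $L$.
Let $h$ map $M$ onto $L$, and let $k$ be an interpretation.
If the equivalence
\[
	M \models k(B(\vec{a})) \leftrightarrow \beta(s, d, B(c_{h(\vec{a})})) \quad \text{for all } \vec{a} \in M
\]
holds for all atoms $B = P(\vec{x})$ in $\Phi$, then it holds for all $B \in \Phi$.
\end{lem}
\begin{proof}
Every $\Phi$-sentence with indices in $L$ belongs to $L$.
So the main branch meets all the requirements of coherence for such sentences.
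We use external induction on $B$.
The cases of $\bot$ and $\to$ are immediate.
Let $e$ be $\forall v C(v, c_{h(\vec{a})})$.
Since $2e + 1 \in L$, requirements 3 and 4 show that $e$ has value $1$ if and only if $C(c_b, c_{h(\vec{a})})$ has value $1$ for all $b \in L$.
As the range of $h$ is $L$, the induction hypothesis completes the proof.
\end{proof}

Our last tool is a variant of the constructions of partially conservative sentences by Guaspari \cite{Gua79} and Lindstr\"om \cite{Lin84, Lin03}.

\begin{lem}\label{Select}
For any $\Sigma_1$ definition $\tau$ and formula $\gamma(s, e)$, there is a formula $\eta(s, e)$ such that $\IS$ proves:
\begin{enumerate}
	\item at most one pair satisfies $\eta$, and $\eta(s, e) \to e \leq s \land \neg \gamma(s, e)$;
	\item $\forall n\, \Box_\tau \forall s, e\, (\eta(s, e) \to n < s)$;
	\item $\forall e\, \bigl(\Box_\tau \forall z \neg \eta(z, e) \to \exists s\, \Box_\tau \gamma(s, e)\bigr)$.
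\end{enumerate}
\end{lem}
\begin{proof}
By the fixed point lemma, take $\eta$ such that $\IS$ proves
\[
	\eta(s, e) \leftrightarrow Q(s, e) \land \forall s', e'\, (\langle s', e' \rangle < \langle s, e \rangle \to \neg Q(s', e')),
\]
where $Q(s, e)$ is $Q_0(s, e) \land \neg \gamma(s, e)$ and $Q_0(s, e)$ is the $\Delta_1$ formula
\[
	e \leq s \land \PR_\tau^s(\gdl{\forall z \neg \eta(z, \dot{e})}).
\]
Clause 1 is clear.
Arguing in $\IS$, we prove
\begin{equation}\label{small}
	\Box_\tau \forall s, e\, (\langle s, e \rangle < r \to \neg Q(s, e))
\end{equation}
by $\Sigma_1$ induction on $r$.
The case $r = 0$ is trivial.
Assume (\ref{small}) for $r = \langle s, e \rangle$; we need $\Box_\tau \neg Q(s, e)$.
If $Q_0(s, e)$ fails, this follows from $\Sigma_1$-completeness.
If $Q_0(s, e)$ holds, then $\Box_\tau \neg \eta(s, e)$.
The induction hypothesis gives $\Box_\tau(Q(s, e) \to \eta(s, e))$, so again $\Box_\tau \neg Q(s, e)$.

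Clause 2 follows from (\ref{small}) with $r = \langle n, n \rangle + 1$.
For Clause 3, if $\Box_\tau \forall z \neg \eta(z, e)$, then $Q_0(s, e)$ holds for some $s$, and so it is provable.
Together with $\Box_\tau \neg Q(s, e)$, this gives $\Box_\tau \gamma(s, e)$.
\end{proof}

\subsection{Sufficiency of the conditions}\label{Suf}

We show separately that $T_1^-$ and $T_1^+$ prove $f_1(A)$.
The first half concerns only the non-modal predicate logics of $T_0^-$ and $T_1^-$; for such logics see Yavorsky \cite{Yav97} and Visser \cite{Vis05}.

\begin{prop}\label{Minus}
If \textup{(C3)} holds and $A \in \QPL_{\tau_0}(T_0)$, then $T_1^- \vdash f_1(A)$.
\end{prop}
\begin{proof}
Let $e$ be the code of the ground sentence $A^\flat$.
Given a cut $I$, take a cut $L \subseteq I$ closed under $+$ and $\times$.
Let $h(x)$ be $x$ if $x \in L$, and $0$ otherwise.
Define $k(P(\vec{x}))$ to be $\beta(0, e+1, P(c_{h(\vec{x})}))$.
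No string in $\Tree(0, e+1)$ has value $1$ at $e$.
So by Lemma \ref{Model},
\[
	\IS \vdash \neg \sigma^I(0, e+1) \to \neg k(A^\flat).
\]
Since $T_0 \vdash k_0(A)$, we have $T_0^- \vdash k(A^\flat)$ by (\ref{flat}), and hence $T_0^- \vdash \sigma^I(0, e+1)$.
As $I$ was arbitrary, (C3) and Lemma \ref{Elem} give $T_1^- \vdash \sigma^J(0, e+1)$.
By Lemma \ref{Side1}.1, (\ref{truth}) and (\ref{flat}), $T_1^- \vdash f_1(A)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{Faithful}
If \textup{(C1)} and \textup{(C4)} hold, then there is an interpretation $k$ such that for all $B(\vec{x}) \in \Phi$,
\[
	T_1^+ \vdash \Box_1^- f(B(\vec{x})) \leftrightarrow \Box_0^- k(B(\vec{x})).
\]
\end{prop}
\begin{proof}
Apply (C4) to $\sigma(s, d)$ and $J$, using Lemma \ref{Elem}.
By Lemma \ref{Side1}, the resulting cut $I$ satisfies
\begin{align}
	T_1^+ & \vdash \Box_0^- \neg \sigma^I(s, 0), \label{cons} \\
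	T_1^+ & \vdash e \text{ is ground} \land \Box_0^- \sigma^I(s, e+1) \to \Box_1^- \Tr(e). \label{refl}
\end{align}
Let $\eta$ be given by Lemma \ref{Select} for the definition $\tau_0 + \neg \Con_0$ and the formula
\[
	\gamma(s, e) :\equiv \sigma^I(s, e+1) \lor \PR_{\tau_0}^s(\gdl{0 = \overline{1}}).
\]

\medskip
\noindent\textit{Definition of $k$.}
We work in $\IS + \neg \Con_0$.
Let $p$ be the least $q$ with $\PR_{\tau_0}^q(\gdl{0 = \overline{1}})$.
Let $m$ be the largest $s \leq p$ such that $\Tree(s, 0)$ has a string of length $s$; it exists because the condition is elementary and holds for $0$.
Put
\[
	Y := \{s \leq m \mid \neg \sigma^I(s, 0)\}.
\]
This class contains $0$ and is downward closed, but it need not have a maximum.
Define numbers $s^*$, $d^*$ and a class $L_0$ by cases.
\begin{enumerate}
	\item If $\eta(s, e)$ holds for some $s$ and $e$, let $s^* = s$, $d^* = e + 1$ and $L_0 = I$.
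	\item If there is no such pair and $Y$ has a maximum, let $s^* = \max Y$, $d^* = 0$ and $L_0 = I$.
	\item Otherwise, let $s^* = m$, $d^* = 0$ and $L_0 = Y$.
\end{enumerate}
In each case $L_0$ contains $0$, is downward closed and is closed under successor.
Moreover, $\Tree(s^*, d^*)$ has strings of all lengths in $L_0$.
This follows from Lemma \ref{Select}.1 in Case 1, from $s^* \in Y$ in Case 2, and from the choice of $m$ in Case 3.

Setting $L_0 = I$ when $\Con_0$ holds makes $L_0$ a cut.
Take a cut $L \subseteq L_0$ closed under $+$ and $\times$.
Again under $\neg \Con_0$, define
\[
	h(x) := \begin{cases}
		2x & \text{if } x < p \text{ and } 2x \in L, \\
		x - p & \text{if } x \geq p \text{ and } x - p \in L, \\
		0 & \text{otherwise.}
	\end{cases}
\]
The range of $h$ is $L$.
(Using large numbers to name the new elements is reminiscent of the treatment of growing domains by Artemov and Dzhaparidze \cite{AD90}.)
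Let $\beta^*(e)$ be $\beta(s^*, d^*, e)$, and let $k(P(\vec{x}))$ be $\beta^*(P(c_{h(\vec{x})}))$.
By Lemma \ref{Model}, for all $B \in \Phi$,
\begin{equation}\label{ktruth}
	\IS + \neg \Con_0 \vdash k(B(\vec{x})) \leftrightarrow \beta^*(B(c_{h(\vec{x})})).
\end{equation}
The symbols $p$, $m$, $Y$, $s^*$, $d^*$ and $h$ abbreviate definitions without parameters.
When they occur under a box, they are evaluated inside that box.

\medskip
\noindent\textit{Verification.}
We now argue in $T_1^+$, where $\Con_0$ holds by (C1).
For every $n$ we have $\neg \PR_{\tau_0}^n(\gdl{0 = \overline{1}})$, and hence $\Box_0^-(n < p)$.
By Fact \ref{Cuts}.1 for $L$, it follows that
\begin{equation}\label{names}
	\forall x\, \Box_0^-(h(x) = 2x).
\end{equation}
Next we show
\begin{equation}\label{large}
	\forall n\, \Box_0^-(n \leq s^*).
\end{equation}
Fix $n$.
By the above, Fact \ref{Cuts}.1 and (\ref{cons}), we have $\Box_0^-(n < p \land I(n) \land \neg \sigma^I(n, 0))$.
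The formula under the box implies that $\Tree(n, 0)$ has a string of length $n$, hence that $n \leq m$, and hence that $n \in Y$.
This gives $n \leq s^*$ in Cases 2 and 3.
Case 1 is covered by Lemma \ref{Select}.2.
Thus (\ref{large}) holds.

We claim that for every ground $e$,
\begin{equation}\label{key}
	\Box_1^- \Tr(e) \leftrightarrow \Box_0^- \beta^*(e).
\end{equation}
Suppose $\Box_1^- \Tr(e)$.
Then $e \in X_n$ for some $n$, so $\Box_0^-(e \in X_{s^*})$ by (\ref{large}).
Also $\Box_0^- L(e+1)$, so the main branch of $\Tree(s^*, d^*)$ is provably defined at $e$.
Hence $\Box_0^- \beta^*(e)$.

Conversely, suppose $\Box_0^- \beta^*(e)$.
In $\IS + \neg \Con_0$, the formula $\eta(z, e)$ implies $d^* = e + 1$, and so it implies $\neg \beta^*(e)$.
Therefore $\Box_0^- \forall z \neg \eta(z, e)$.
By Lemma \ref{Select}.3, $\Box_0^- \gamma(s, e)$ for some $s$.
Since $\Box_0^-(s < p)$, we get $\Box_0^- \sigma^I(s, e+1)$.
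Then $\Box_1^- \Tr(e)$ by (\ref{refl}).
This proves (\ref{key}).

Finally, given $B \in \Phi$ and $\vec{x}$, apply (\ref{key}) to $e = B(c_{2\vec{x}})$.
By (\ref{truth}), the left side is equivalent to $\Box_1^- f(B(\vec{x}))$.
By (\ref{ktruth}) and (\ref{names}), the right side is equivalent to $\Box_0^- k(B(\vec{x}))$.
\end{proof}

\begin{proof}[Proof of $(3 \Rightarrow 1)$ of Theorem \ref{MT}]
Assume (C1)--(C4), and let $A \in \QPL_{\tau_0}(T_0)$ and $f$ be arbitrary.
By Proposition \ref{Minus}, it remains to prove $T_1^+ \vdash f_1(A)$.
Take $k$ from Proposition \ref{Faithful}, and for the predicate symbols of $A$ put
\[
	g(P(\vec{x})) :\equiv \bigl(\Con_0 \land f(P(\vec{x}))\bigr) \lor \bigl(\neg \Con_0 \land k(P(\vec{x}))\bigr).
\]
We show by induction on subformulas $B$ of $A$ that
\begin{equation}\label{main}
	T_1^+ \vdash g_0(B) \leftrightarrow f_1(B).
\end{equation}
The atomic case holds because $T_1^+ \vdash \Con_0$, and the cases of $\bot$, $\to$ and $\forall$ are trivial.
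Suppose that (\ref{main}) holds for $B$, and consider $\Box B$.
By (C2) and then the induction hypothesis, $T_1^+$ proves that
\[
	\Box_0^+ g_0(B), \qquad \Box_1^+ g_0(B), \qquad \Box_1^+ f_1(B)
\]
are equivalent.
By (\ref{flat}) and the definition of $g$, we have $T_0^- \vdash g_0(B) \leftrightarrow k(B^\flat)$ and $T_1^- \vdash f_1(B) \leftrightarrow f(B^\flat)$.
So by Proposition \ref{Faithful}, $T_1^+$ also proves that
\[
	\Box_0^- g_0(B), \qquad \Box_0^- k(B^\flat), \qquad \Box_1^- f(B^\flat), \qquad \Box_1^- f_1(B)
\]
are equivalent.
Since $\Box_i \varphi$ is equivalent to $\Box_i^+ \varphi \land \Box_i^- \varphi$, we obtain (\ref{main}) for $\Box B$.

Now $T_0 \vdash g_0(A)$, so $T_1^+ \vdash g_0(A)$ by (C1), and $T_1^+ \vdash f_1(A)$ by (\ref{main}).
\end{proof}

\section{Consequences of the characterization}

\subsection{Extensions of $\PA$}

For extensions of $\PA$, the cuts disappear from Theorem \ref{MT}.
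We need the formalized version of Kreisel's observation that $\neg \Con_\tau$ is $\Pi_1$-conservative over $T$ (see \cite{Lin03}).

\begin{lem}\label{Kreisel}
For every $\Pi_1$ formula $\pi(\vec{x})$, $\IS \vdash \Box_\tau^- \pi \leftrightarrow \Box_\tau \pi$.
\end{lem}
\begin{proof}
By $\Sigma_1$-completeness, $\IS \vdash \Con_\tau \land \Box_\tau \pi \to \pi$.
Hence $\Box_\tau^- \pi$ implies $\Box_\tau(\Box_\tau \pi \to \pi)$, and so it implies $\Box_\tau \pi$ by the formalized L\"ob theorem.
The converse is trivial.
\end{proof}

\begin{thm}\label{PAT}
Suppose that $T_0$ and $T_1$ extend $\PA$.
Then $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)$ if and only if the conditions \textup{(P1)--(P5)} of the introduction hold.
\end{thm}
\begin{proof}
For every cut $I$, $\PA \vdash \forall x\, I(x)$.
So the superscripts $I$ and $J$ can be erased in (C3) and (C4).
Thus (C1) is (P1), and (C3) is (P3).
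By Lemma \ref{Kreisel}, (C2) and (C4) say that the formulas in (P2), (P4) and (P5) are provable in $T_1^+$.
Under (P3), the theory $T_1^-$ proves both $\neg \Con_0$ and $\neg \Con_1$, and so it proves these formulas trivially.
Hence they are provable in $T_1^+$ if and only if they are provable in $T_1$.
\end{proof}

\subsection{Different theories with the same logic}

In this subsection, $T$ extends $\PA$.
For a sentence $\theta$, let $T[\theta] := T + (\Con_\tau \lor \theta)$ and $\tau[\theta] := \tau + (\Con_\tau \lor \theta)$.
Note that $T[\theta]$ is a subtheory of $T^+$, so it is true in $\N$ whenever $T$ is.
Call $\theta$ \textit{provably $\Gamma$-conservative} if for every $\Gamma$ formula $\varphi(\vec{x})$,
\[
	\PA \vdash \Box_\tau^-(\theta \to \varphi(\vec{x})) \to \Box_\tau^- \varphi(\vec{x}).
\]
Since $\PA$ is sound, such a sentence is really $\Gamma$-conservative over $T^-$.

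\begin{lem}\label{Ext}
Suppose that $\theta$ is provably $\Pi_1$-conservative.
\begin{enumerate}
	\item $\PA$ proves $\Con_{\tau[\theta]} \leftrightarrow \Con_\tau$ and, for every formula $\varphi$,
	\[
		\Box_{\tau[\theta]}^+ \varphi \leftrightarrow \Box_\tau^+ \varphi \quad \text{and} \quad \Box_{\tau[\theta]}^- \varphi \leftrightarrow \Box_\tau^-(\theta \to \varphi);
	\]
	\item $\QPL_\tau(T) \subseteq \QPL_{\tau[\theta]}(T[\theta])$;
	\item If $\theta$ is also provably $\Sigma_1$-conservative, then these two logics are equal.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pi$ be $\Pi_1$.
In $\PA$, $\Box_{\tau[\theta]} \pi$ implies $\Box_\tau^-(\theta \to \pi)$, hence $\Box_\tau^- \pi$, and hence $\Box_\tau \pi$ by Lemma \ref{Kreisel}.
So (P5) holds in both directions, and $\PA \vdash \Con_{\tau[\theta]} \leftrightarrow \Con_\tau$.
It follows that, over $\PA$, the axioms added to $T$ in $T[\theta]^+$ are together equivalent to $\Con_\tau$, and those added in $T[\theta]^-$ are together equivalent to $\neg \Con_\tau \land \theta$.
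This gives Clause 1, as well as (P1) and (P2) in both directions.
It also gives (P3) and (P4) for $(T_0, T_1) = (T, T[\theta])$.
For $(T_0, T_1) = (T[\theta], T)$, these two conditions follow from provable $\Sigma_1$-conservativity.
Now apply Theorem \ref{PAT}.
\end{proof}

\begin{thm}\label{Same}
Let $T$ be a consistent r.e.~extension of $\PA$, and let $\tau$ be any $\Sigma_1$ definition of $T$.
\begin{enumerate}
	\item There are sentences $\theta_0, \theta_1, \ldots$ such that the sets $\Th(T[\theta_j])$ are pairwise incomparable and $\QPL_{\tau[\theta_j]}(T[\theta_j]) = \QPL_\tau(T)$ for all $j$.
	\item There is a $\Sigma_1$ sentence $\theta$ such that $\QPL_\tau(T) \subsetneq \QPL_{\tau[\theta]}(T[\theta])$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\tau^- := \tau + \neg \Con_\tau$.
By the second incompleteness theorem, $T^-$ is consistent.

1. Apply Lemma \ref{Select} to $\tau^-$ and $\gamma(s, \langle j, a \rangle) :\equiv \True_{\Sigma_2}(a)$.
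Let $\theta_j$ be $\exists s \exists a\, \eta(s, \langle \overline{j}, a \rangle)$.
By Lemma \ref{Select}.1, these sentences are pairwise incompatible over $\IS$.

Let $\varphi(\vec{x})$ be $\Sigma_2$, and argue in $\PA$.
Suppose $\Box_\tau^-(\theta_j \to \varphi(\vec{x}))$, and let $e = \langle j, \gdl{\varphi(\vec{\dot{x}})} \rangle$.
Provably, $\eta(z, e)$ implies both $\theta_j$ and $\neg \varphi(\vec{x})$.
So $\Box_\tau^- \forall z \neg \eta(z, e)$, and Lemma \ref{Select}.3 gives $\Box_\tau^- \varphi(\vec{x})$.

Thus $\theta_j$ is provably $\Sigma_2$-conservative, and the logics are equal by Lemma \ref{Ext}.
Also $T^- + \theta_j$ is consistent.
Any model of it satisfies $T[\theta_j]$ but no $T[\theta_l]$ with $l \neq j$.

2. We use a construction in the style of Guaspari \cite{Gua79}.
Take a $\Sigma_1$ sentence $\theta$ such that
\[
	\PA \vdash \theta \leftrightarrow \exists q\, \exists e \leq q\, \bigl(\kappa(q, e) \land \neg \True_{\Pi_1}(e) \land \neg \PR_{\tau^-}^q(\gdl{\theta})\bigr),
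\]
where $\kappa(q, e)$ is the $\Delta_1$ formula $\PR_{\tau^-}^q(\gdl{\theta \to \True_{\Pi_1}(\dot{e})})$.

Argue in $\PA$, and suppose $\PR_{\tau^-}^r(\gdl{\theta})$.
By the choice of $\theta$,
\[
	\Box_\tau^- \exists e < r\, (\kappa(r, e) \land \neg \True_{\Pi_1}(e)).
\]
For each $e < r$, either $\kappa(r, e)$ is false and hence refutable, or it is true and then $\Box_\tau^- \True_{\Pi_1}(e)$.
So $\Box_\tau^-(0 = \overline{1})$.
By Lemma \ref{Kreisel}, we have shown
\begin{equation}\label{unprov}
	\PA \vdash \Con_\tau \to \neg \Box_\tau^- \theta.
\end{equation}

Argue in $\PA$ again, and suppose $\Box_\tau^-(\theta \to \True_{\Pi_1}(e))$.
Choose $q \geq e$ with $\kappa(q, e)$.
If $\PR_{\tau^-}^q(\gdl{\theta})$, then $\Box_\tau^- \True_{\Pi_1}(e)$.
If not, then $\Box_\tau^-(\neg \True_{\Pi_1}(e) \to \theta)$, and the same conclusion follows.

Thus $\theta$ is provably $\Pi_1$-conservative, and Lemma \ref{Ext} gives the inclusion.
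The $\Sigma_1$ sentence $\theta$ is provable in $T[\theta]^-$, but not in $T^-$ by (\ref{unprov}).
So (P3) fails for the reverse inclusion.
\end{proof}

Iterating Clause 2 from $\PA$, we obtain an infinite strictly increasing chain of quantified provability logics of true theories.

\subsection{Some counterexamples}

We first check that Theorem \ref{PAT} has no redundant condition.

\begin{prop}
For each of \textup{(P1)--(P5)}, there are consistent r.e.~extensions $T_0$ and $T_1$ of $\PA$, with $\Sigma_1$ definitions, for which that condition fails and the other four hold.
\end{prop}
\begin{proof}
Let $\tau$ be the usual definition of $\PA$, and let $\xi$ be the false $\Sigma_1$ sentence $\Box_\tau \neg \Con_\tau$.
By L\"ob's theorem, $\PA + \Con_\tau + \xi$ is consistent.

(P1): Let $T_1 = \PA + \xi$.
It proves $\Box_\tau \xi$, hence $\Con_1 \leftrightarrow \Con_\tau$, and hence $\Box_1 \neg \Con_1$.
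The theory $T_1^+$ is consistent.
Take $\psi$ independent of it, and let $T_0 = T_1 + (\Con_1 \to \psi)$.
Since $T_1 \vdash \Box_1(\Con_1 \to \psi)$, the theory $T_1$ proves that $\PR_{\tau_0}$ and $\PR_{\tau_1}$ coincide.
So $\Th(T_0^-) = \Th(T_1^-)$, and (P2)--(P5) hold.
But $T_0^+ \vdash \psi$.

(P2): Let $T_0 = \PA$ and $T_1 = \PA + (\Con_\tau \to \neg \xi)$.
The new axiom follows from $\neg \Con_\tau$.
So Lemma \ref{Kreisel} gives (P5) and $\PA \vdash \Con_0 \leftrightarrow \Con_1$, and then (P1), (P3) and (P4) follow.
The theory $T_1$ and the sentence $\Box_1^+ \neg \xi$ are true, while $\Box_0^+ \neg \xi$ is false.

(P3): Let $T_1 = \PA + \neg \Con_\tau$, and let $T_0$ be obtained by adding a $\Sigma_1$ sentence independent of $T_1$.
Then (P3) fails.
Both theories prove $\neg \Con_0 \land \neg \Con_1$, so the other conditions are trivial.

(P4): Take $\theta$ from the proof of Theorem \ref{Same}.2 for $\PA$.
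Let $T_0 = T_1 = \PA$, let $\tau_1$ be $\tau$, and let $\tau_0(v)$ be $\tau(v) \lor (\xi \land v = \gdl{\Con_\tau \lor \theta})$.
In $\PA$, the formula $\tau_0$ is equivalent to $\tau[\theta]$ if $\xi$ holds, and to $\tau$ otherwise.
By Lemma \ref{Ext}.1, $\PA \vdash \Con_0 \leftrightarrow \Con_1$, and (P1)--(P3) hold.
Condition (P5) is trivial.
By (\ref{unprov}), the consistent theory $\PA + \Con_\tau + \xi$ proves $\Box_0^- \theta \land \neg \Box_1^- \theta$.

(P5): This example is from \cite[Subsection 3.3]{Kur22}.
Let $T_0 = \PA$ and $T_1 = \PA + \rho$, where $\rho$ is the $\Pi_1$ Rosser sentence.
Since $\PA \vdash \Con_0 \to \rho \land \Con_1$, the conditions (P1)--(P4) hold.
The theory $T_1$ and the sentence $\Box_1 \rho$ are true, while $\Box_0 \rho$ is false.
\end{proof}

Next we show that the cuts cannot be erased from Theorem \ref{MT}.
We use the following result, which goes back to Friedman and Kraj\'{\i}\v{c}ek.

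\begin{fact}[See Visser \cite{Vis05, Vis18}]\label{FK}
If $T$ is consistent and finitely axiomatizable, then there is a cut $I$ such that every $\Sigma_1$ sentence $\sigma$ with $T \vdash \sigma^I$ is true. \qed
\end{fact}

\begin{prop}\label{Finite}
If $T_0$ is consistent and finitely axiomatizable and $T_1 \vdash \neg \Con_1$, then $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)$.
\end{prop}
\begin{proof}
Since $T_1^+$ is inconsistent, (C1), (C2) and (C4) are trivial.
The theory $T_0^-$ is consistent and finitely axiomatizable.
If it proves $\sigma^I$ for all cuts $I$, then $\sigma$ is true by Fact \ref{FK}, and so $\IS \vdash \sigma^J$ for all cuts $J$.
Hence (C3) holds.
\end{proof}

\begin{rem}\label{Correction}
Take $T_0 = \IS + \neg \Con_{\IS}$ and $T_1 = \PA + \neg \Con_{\PA}$, with their usual definitions.
Both are consistent, and (\ref{incl}) holds by Proposition \ref{Finite}.
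However, $T_1$ refutes the $\Sigma_1$ theorem $\neg \Con_{\IS}$ of $T_0$, so (P3) fails.
Also $T_1 \vdash \Con_0 \land \neg \Con_1$, by the formalized second incompleteness theorem.

Thus Corollary 3.2, Proposition 3.3 and Corollary 3.4 of \cite{Kur22} do not hold for all extensions of $\IS$.
They rest on \cite[Fact 2.9]{Kur22}, which says that $\Sigma_1$ formulas persist into the structure defined by an arbitrary interpretation $f$.
That statement needs induction for formulas involving $f$.
It is correct over $\PA$, and so are the three results when $T_0$ extends $\PA$.
Over $\IS$, Lemma \ref{Transfer} takes its place.
Artemov's Lemma is not affected, since its hypotheses make the formulas $f(P)$ equivalent to $\Sigma_1$ formulas.
\end{rem}

\section{$\Sigma_n$ arithmetical interpretations}

Finally, we compare (\ref{incl}) with its restrictions to $\Sigma_n$ interpretations.
By \cite[Theorem 4.6]{Kur22}, the inclusion $\QPL_{\tau_0}^{\Sigma_1}(T_0) \subseteq \QPL_{\tau_1}^{\Sigma_1}(T_1)$ implies $\Th(T_0) \subseteq \Th(T_1)$.
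So Theorem \ref{Same}.1 gives a negative answer to \cite[Problem 4.8]{Kur22}, in the following strong form.

\begin{cor}
There are infinitely many true finite extensions of $\PA$ whose quantified provability logics all equal that of $\PA$, and whose logics with respect to $\Sigma_1$ interpretations are pairwise incomparable. \qed
\end{cor}

For extensions of $\PA$, the level $n = 1$ is the only exception.

\begin{thm}\label{Sn}
Suppose that $T_0$ and $T_1$ extend $\PA$, and let $n \geq 2$.
The following are equivalent:
\begin{enumerate}
	\item $\QPL_{\tau_0}^{\Sigma_n}(T_0) \subseteq \QPL_{\tau_1}^{\Sigma_n}(T_1)$.
	\item $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}(T_1)$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$: Clause 1 implies $\QPL_{\tau_0}(T_0) \subseteq \QPL_{\tau_1}^{\Sigma_1}(T_1)$, so Theorem \ref{MT} applies.

$(2 \Rightarrow 1)$: By Theorem \ref{MT}, (C1)--(C4) hold.
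Let $A \in \QPL_{\tau_0}^{\Sigma_n}(T_0)$, and let $f$ be $\Sigma_n$.
In Subsection \ref{Suf} we derived $T_1 \vdash f_1(A)$ from the provability in $T_0$ of $k_0(A)$, for the interpretations $k$ in Proposition \ref{Minus}, and of $g_0(A)$, for the final interpretation $g$.
Replacing the values of an interpretation by $\PA$-equivalent formulas does not affect provability in $T_0$.
So it suffices to show that the values of these interpretations are $\Sigma_n$ in $\PA$.

In $\PA$ all cuts are trivial.
Hence $k(P(\vec{x}))$ in Proposition \ref{Minus} is equivalent to the $\Sigma_2$ formula $\beta(0, e+1, P(c_{\vec{x}}))$.

For $g$, consider the construction of Proposition \ref{Faithful} in $\PA + \neg \Con_0$.
There $p$, $m$ and $h$ have $\Sigma_1$ graphs, $\gamma$ is $\Sigma_1$, and $Y$ is $\Delta_2$.
The class $\Delta_2$ is closed under connectives and bounded quantifiers, so the formula $\eta$ constructed in Lemma \ref{Select} is $\Delta_2$.
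Since $\eta(s, e)$ implies $e \leq s < p$, the condition for Case 1 is $\Delta_2$ as well.
Case 3 does not occur, and ``$s = \max Y$'' is $\Delta_2$.
So the relation ``$s = s^*$ and $d = d^*$'' is $\Sigma_2$, and therefore so is $k(P(\vec{x}))$.
It follows that $g(P(\vec{x}))$ is $\Sigma_n$ in $\PA$.
\end{proof}

Unlike Theorem \ref{MT}, Theorems \ref{Same} and \ref{Sn} use the triviality of cuts in $\PA$.
We leave the following open.

\begin{prob}
Do Theorems \ref{Same}.1 and \ref{Sn} remain true with $\IS$ in place of $\PA$?
\end{prob}

\end{document}
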